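\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
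\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Covers of elliptic curves]
{Brill--Noether theory for general covers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Brill--Noether theory of a general primitive cover
$f:C\to E$ of an elliptic curve, in every degree $k$ and every genus $g$.
We stratify $\Pic^d(C)$ by the Harder--Narasimhan type and the number of
sections of $f_*L$, prove that each stratum is smooth of the expected
codimension, and decide which strata are non-empty. It follows that for
$d\le g-1$ the variety $W^r_d(C)$ is non-empty if and only if
$\rho(g,r,d)\ge 0$ or $d\ge k(r+1)$, and that its dimension is then the larger
of $\rho(g,r,d)$ and $d-k(r+1)+1$. We also describe all components of
$W^r_d(C)$ of excess dimension, and compute the kernel of the Petri map of
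every line bundle on $C$.
\end{abstract}

\maketitle

{\small We work over $\C$, except when a discrete valuation ring is specified.
The letters $g$ and $k$ denote integers $\ge 2$, and $E$ is a smooth curve of
genus one, on which we fix a non-zero regular differential. We write $\cEnd(V)$
for the sheaf of endomorphisms of a vector bundle $V$ and $\End(V)$ for its
algebra of global sections.}

\section{Introduction}

\subsection{}
For a smooth projective curve $C$ of genus $g$, let $W^r_d(C)\subset\Pic^d(C)$
be the locus of line bundles with at least $r+1$ independent sections. When $C$
is general and $g-d+r\ge0$, this locus has dimension
\[
\rho=\rho(g,r,d)=g-(r+1)(g-d+r)
\]
and is empty if $\rho<0$ \cite{GH}. A curve which admits a map of small degree to
another curve has more special divisors than this. For general covers of
$\PP^1$, the additional divisors are now well understood. This paper treats the
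next case:

\begin{itemize}
\item[(Q)] What are the special divisors on a general cover of an elliptic
curve?
\end{itemize}

A cover $f:C\to E$ is \emph{primitive} if it is surjective on fundamental
groups. Every cover is a primitive cover followed by an isogeny, so only primitive covers need to be considered. Those of degree $k$ and genus $g$,
with $E$ allowed to vary, form an irreducible family $\cH_{g,k}$. Indeed, the
simply branched ones are dense, and these form a connected smooth family by a
theorem of Gabai and Kazez \cite{GK}. By a \emph{general cover} we mean a member
of a suitable dense open subset of $\cH_{g,k}$.

A line bundle $L$ of degree $d$ on $C$ has the same cohomology as the vector
bundle $V=f_*L$, which has rank $k$ and degree $d-g+1$. On an elliptic curve one
can write $V=V_1\oplus\dots\oplus V_s$, where $V_i$ is semistable of rank $r_i$
and degree $d_i$, and $d_1/r_1>\dots>d_s/r_s$. Put $\tau=((r_i,d_i))_i$. Let $c$
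be the number of independent sections of the summand of slope zero, with $c=0$
if there is no such summand. We call $(\tau,c)$ the \emph{type} of $V$. It
determines $h^0(V)$, so $W^r_d(C)$ is a union of the loci
\[
W^{\tau,c}(f)=\{L\in\Pic^d(C)\ :\ f_*L\text{ has type }(\tau,c)\}.
\]
Among all vector bundles, those of type $(\tau,c)$ have codimension
\[
n(\tau,c)=\sum_{i<j}(d_ir_j-d_jr_i)+c^2 .
\]

\subsection{}
Question (Q) thus leads to two more precise questions.

\begin{itemize}
\item[(Q1)] Does $W^{\tau,c}(f)$ have the expected codimension $n(\tau,c)$?
\item[(Q2)] For which types is it non-empty?
\end{itemize}

Our main result answers both; see Corollary~\ref{cor:smooth} and
Theorem~\ref{thm:existence}.

\begin{thm*}
Let $f:C\to E$ be a general cover of degree $k$ and genus $g$, and let $(\tau,c)$
be the type of a vector bundle of rank $k$ on $E$. Then $W^{\tau,c}(f)$ is
non-empty if and only if
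\[
n(\tau,c)\le g-1,\qquad\text{or}\qquad n(\tau,c)=g\ \text{ and }\ c>0 .
\]
In that case it is smooth of pure dimension $g-n(\tau,c)$.
\end{thm*}

The distinction between $c=0$ and $c>0$ has a simple reason. Tensoring with
$f^*\Pic^0(E)$ preserves $\tau$, so a stratum with $c=0$ has no isolated points.

\subsection{Applications}
The theorem, together with the transversality statement behind it, has the following consequences for the classical loci. In each of
them $f:C\to E$ is a general cover of degree $k$ and genus $g$.

\subsubsection{The dimension of $W^r_d(C)$}
One can always pull back a line bundle of degree $r+1$ from $E$ and add base
points. This construction accounts for the whole failure of the Brill--Noether
dimension formula (Theorem~\ref{thm:dimension}). By Serre duality it is enough to
consider $d\le g-1$.

\begin{thm*}
For $r\ge0$ and $d\le g-1$, the locus $W^r_d(C)$ is non-empty if and only if
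$\rho\ge0$ or $d\ge k(r+1)$. In that case
\[
\dim W^r_d(C)=\max\{\rho,\ d-k(r+1)+1\}.
\]
\end{thm*}

\subsubsection{Components of excess dimension}
There are usually many further components of dimension greater than $\rho$. They
are governed by the ways of writing $k$ as a sum of three integers
(Theorem~\ref{thm:components}).

\begin{thm*}
Suppose that $a=r+1$ and $b=g-d+r$ are positive. The irreducible components of
$W^r_d(C)$ of dimension greater than $\rho$ are the closures of the connected
components of the strata on which
\[
f_*L\cong V^+\oplus\cO_E^{\,c}\oplus V^-,
\]
where $0\le c<\min(a,b)$, the bundles $V^+$ and $V^-$ are semistable of degrees
$a-c$ and $c-b$, and their ranks $i,j\ge1$ satisfy $i/(a-c)+j/(b-c)<1$.
\end{thm*}

\subsubsection{The Petri map}
The analogue of the Gieseker--Petri theorem \cite{Gi} says that a Petri relation
on $C$ must already hold over the function field of $E$
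(Theorem~\ref{thm:petri}).

\begin{thm*}
For every line bundle $L$ on $C$, with $V=f_*L$, the Petri map
$H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)$ has the same kernel
as the natural map $H^0(V)\otimes H^0(V^\vee)\to\End(V)$.
\end{thm*}

\subsection{Organization of the paper}
Section~\ref{sec:bundles} collects what we need about bundles on $E$, and
isolates a class of endomorphisms which contains the conormal spaces to the strata
and is stable under specialization. In Section~\ref{sec:degeneration} we degenerate
$C$ to a cycle of elliptic curves and answer (Q1). Section~\ref{sec:existence}
answers (Q2), and Section~\ref{sec:applications} contains the applications.

\subsection{Related work}
For general covers of $\PP^1$, the dimension of $W^r_d(C)$ was bounded above by
Pflueger \cite{Pf} and determined by Jensen and Ranganathan \cite{JR}. The
stratification by the splitting type of $f_*L$ is due to H.~Larson \cite{La} and
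to Cook-Powell and Jensen \cite{CJ}, and its global geometry was worked out by
E.~Larson, H.~Larson and Vogt \cite{LLV}. For the Prym--Brill--Noether theory of general covers, see \cite{Je}.

Over an elliptic base, the bielliptic case $k=2$ is classical; it appears in
Mumford's refinement of Martens' theorem \cite[Ch.~IV, \S5]{ACGH}. Coskun,
E.~Larson and Vogt have studied the semistability of direct images of general
bundles \cite{CLV1} and of Tschirnhausen bundles \cite{CLV2} under general covers.
For line bundles and a base of genus one, these results concern the open stratum
and the stratum containing $\cO_C$. To our knowledge, the dimension of $W^r_d(C)$
has not previously been determined for all $k$, $g$, $r$ and $d$.

The closest model for our proofs is \cite{La}. From it we take the use of elliptic
components totally ramified over two points, the study of $\End(f_*L)$ on the
degenerate curve, and the passage from large to small genus by means of a universal
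cohomology class. The affine symmetric group enters as in \cite{LLV}. Our
degenerate covers are admissible covers in the sense of \cite{HM}, and smoothing
the nodes at very different speeds is the device of generic edge lengths from
\cite{CDPR}. The new difficulty is that bundles on $E$ have moduli, and the map
$L\mapsto f_*L$ is not smooth: it already fails to be so at $L=\cO_C$. One has to
find the directions in which it is nevertheless transverse.

We do not address the connectedness of the strata, or base curves of genus at
least two.

\section{Bundles on elliptic curves and their endomorphisms}\label{sec:bundles}

\subsection{Types}
We use the basic facts about bundles on elliptic curves from \cite{At}. A
semistable bundle of positive degree on $E$ has no $H^1$. Hence the
Harder--Narasimhan filtration of any bundle splits, giving the decomposition
$V=V_1\oplus\dots\oplus V_s$ of the introduction. We write $V^+$, $V^0$, $V^-$ for
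the sums of the $V_i$ of positive, zero and negative slope. Thus
$c=h^0(V^0)=h^0((V^0)^\vee)$, and
\[
h^0(V)=\deg V^++c,\qquad h^1(V)=-\deg V^-+c .
\]
Semistable bundles of degree zero form an abelian category in which $\cO_E$ is
simple. Therefore the natural map $\cO_E^{\,c}\to V^0$ is the inclusion of a
subbundle, and the natural map $V^0\to\cO_E^{\,c}$ is surjective. In particular
$c\le\rk V^0$, and
\begin{equation}\label{eq:inj}
H^0(V^0)\otimes H^0((V^0)^\vee)\longrightarrow\End(V^0)\quad\text{is injective.}
\end{equation}

Let $\fn(V)=\bigoplus_{i<j}\Hom(V_j,V_i)$. This is a nilpotent two-sided ideal of
$\End(V)$. Let $\fb(V)$ be the two-sided ideal of endomorphisms which factor
through a trivial bundle, that is, the image of $H^0(V)\otimes H^0(V^\vee)$. Set
\[
\fa(V)=\fn(V)+\fb(V)=\fn(V)\oplus\bigl(H^0(V^0)\otimes H^0((V^0)^\vee)\bigr).
\]
By Riemann--Roch and \eqref{eq:inj} we have $\dim\fa(V)=n(\tau,c)$.

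Let $\cB$ be the smooth stack of bundles on $E$ of rank $k$ and a given degree
$\chi$. By Serre duality, its cotangent space at $V$ is $\End(V)$.

\begin{lem}\label{lem:strata}
The bundles of type $(\tau,c)$ form a smooth locally closed substack
$\cB^{\tau,c}\subset\cB$, whose conormal space at $V$ is $\fa(V)$.
\end{lem}

\begin{proof}
The Harder--Narasimhan stratum of $\tau$ is smooth, with normal space
$\bigoplus_{i<j}H^1(V_i^\vee\otimes V_j)$ \cite{AB,Sh}. The dual of this space is
$\fn(V)$. On this stratum, $V\mapsto V^0$ is a smooth morphism to a stack of
semistable bundles. In the latter, the locus $h^0=c$ is locally cut out by the
$c^2$ entries of a matrix, and the differentials of these entries are given by the
map \eqref{eq:inj}.
\end{proof}

\subsection{Quasi-trivial endomorphisms}\label{par:qt}
The characteristic polynomial of $\phi\in\End(V)$ has constant coefficients, so
$V$ is the direct sum of the generalized eigenbundles of $\phi$.

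This decomposition behaves well in families. Let $R$ be a complete discrete
valuation ring with algebraically closed residue field. Let $\phi$ be an
endomorphism of a bundle $\cV$ on a proper flat $R$-curve with reduced connected
geometric fibers, and let $\lambda$ be an eigenvalue of the restriction $\phi_0$ to
the special fiber. By Hensel's lemma, the generalized $\lambda$-eigenbundle of
$\phi_0$ is the special fiber of a direct summand $\cM_\lambda$ of $\cV$. The
geometric generic fiber of $\cM_\lambda$ is the sum of the generalized eigenbundles
whose eigenvalues reduce to $\lambda$.

\begin{defn}
A bundle $M$ on $E$ is \emph{quasi-trivial} if $\det M\cong\cO_E$ and
$h^0(M)\ge\rk M$. An endomorphism is \emph{quasi-trivial} if its generalized
eigenbundles for all non-zero eigenvalues are quasi-trivial.
\end{defn}

Nilpotent endomorphisms are quasi-trivial. A direct sum of quasi-trivial bundles is
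quasi-trivial, and $M$ is quasi-trivial if and only if $M\oplus\cO_E$ is.

\begin{lem}\label{lem:qt}
\leavevmode
\begin{enumerate}
\item In a smooth family of curves of genus one, a specialization of a
quasi-trivial endomorphism is quasi-trivial.
\item If $\phi\in\End(V)$ is quasi-trivial and $\psi\in\fa(V)$, then $\phi+\psi$ is
quasi-trivial. In particular, every element of $\fa(V)$ is quasi-trivial.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), if $\lambda\neq0$ then the geometric generic fiber of $\cM_\lambda$ is
quasi-trivial. Triviality of the determinant is preserved under specialization, and
$h^0$ can only go up.

For (2), fix $\lambda\ne0$. Let $e$ and $e'$ be the projectors onto the generalized
$\lambda$-eigenbundles of $\phi$ and $\phi+\psi$; they may be zero. There is a
single polynomial $p$ with $e=p(\phi)$ and $e'=p(\phi+\psi)$, so $e-e'\in\fa(V)$.
The quotient of $\End(V)$ by its radical is a product of matrix algebras, one for
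each isomorphism class $U$ of indecomposable summands of $V$. The multiplicity of
$U$ in the image of an idempotent is the rank of that idempotent in the
corresponding factor. The ideal $\fn(V)$ maps to zero in every factor, and $\fb(V)$
maps to zero in every factor with $U\not\cong\cO_E$. So the images of $e$ and $e'$
are isomorphic up to trivial summands.
\end{proof}

The next lemma says that a jump of the Harder--Narasimhan type is always detected by
an element of $\fn$.

\begin{lem}\label{lem:jump}
Let $\cV$ be a bundle on $E\times\operatorname{Spec}\C[[t]]$ with special fiber $V$.
If every element of $\fn(V)$ extends to an endomorphism of $\cV$, then the two
fibers of $\cV$ have the same Harder--Narasimhan type.
\end{lem}

\begin{proof}
Since semistability is open, it suffices to lift the decomposition
$V=\bigoplus V_i$ to all orders. Suppose that it has been lifted modulo $t^m$.
Lifting each summand separately gives a split bundle $\mathcal S$ modulo $t^{m+1}$.
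It differs from $\cV$ by a class $\xi\in H^1(\cEnd V)$ with blocks
$\xi_{ij}\in H^1(V_j^\vee\otimes V_i)$. We must show that $\xi$ is block diagonal.

Fix $i<j$. Then $\xi_{ij}=0$, because the group containing it vanishes. Let
$\phi_0\in\Hom(V_j,V_i)$, and extend it to an endomorphism $\phi$ of $\cV$. The
obstruction to lifting $\phi\bmod t^m$ to $\mathcal S$ is $\pm[\xi,\phi_0]$. Its
$(i,i)$ block, which is $\phi_0\xi_{ji}$ up to sign, is the obstruction to lifting
the $(i,i)$ block of $\phi\bmod t^m$ to the $i$-th summand of $\mathcal S$. The trace
of this obstruction is the obstruction to lifting the trace of that block. The
latter is a constant, so $\tr(\phi_0\xi_{ji})=0$ in $H^1(\cO_E)$. As $\phi_0$ is
arbitrary, Serre duality gives $\xi_{ji}=0$.
\end{proof}

\subsection{Direct images}\label{par:mu}
Let $F:Y\to X$ be a finite flat morphism of nodal curves, let $L$ be a line bundle on
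$Y$, and put $V=F_*L$. The transpose of the multiplication map
$F_*\cO_Y\to\cEnd(V)$, twisted by $\omega_X$, is a map
\[
\mu:\cEnd(V)\otimes\omega_X\longrightarrow F_*\omega_Y .
\]
It can be formed in families, and it has the following properties, which are
immediate from the definition.
\begin{itemize}
\item[(i)] Its composition with the trace $F_*\omega_Y\to\omega_X$ is the trace of
endomorphisms.
\item[(ii)] For $s\in H^0(L)=H^0(V)$ and
$\alpha\in H^0(\omega_Y\otimes L^{-1})=\Hom(V,\omega_X)$, one has
$\mu(s\otimes\alpha)=s\alpha$.
\end{itemize}
When $\omega_X$ is trivialized, we regard $\mu$ as a map $\End(V)\to H^0(\omega_Y)$.
For a cover $f:C\to E$, it is the transpose of the differential
$H^1(\cO_C)\to H^1(\cEnd V)$ of the morphism
\[
\pi:\Pic^d(C)\longrightarrow\cB,\qquad L\longmapsto f_*L ,
\]
defined by a Poincar\'e bundle. Here $\chi=d-g+1$.

\section{Degeneration to a cycle of elliptic curves}\label{sec:degeneration}

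A property holds for a \emph{very general} cover if it holds outside a countable
union of proper closed subsets of $\cH_{g,k}$. Such a cover is isomorphic to the
geometric generic cover, through an isomorphism of ground fields. This section is
devoted to the following result.

\begin{thm}\label{thm:injective}
Let $f:C\to E$ be a very general cover and $L$ a line bundle on $C$. If
$\phi\in\End(f_*L)$ is quasi-trivial and non-zero, then $\mu(\phi)\neq0$.
\end{thm}

\begin{cor}\label{cor:smooth}
For a general cover $f$ and every $L$, the map $\mu$ is injective on $\fa(f_*L)$.
Every non-empty stratum $W^{\tau,c}(f)$ is smooth of pure codimension $n(\tau,c)$,
and if $c=0$ then $n(\tau,c)\le g-1$.
\end{cor}

\begin{proof}
For very general $f$, injectivity follows from Theorem~\ref{thm:injective} and
Lemma~\ref{lem:qt}(2). For each $d$, injectivity for all $L$ of degree $d$ is a
constructible condition on $f$. Only finitely many $d$ matter, since $\fa=\fn$ unless
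$0\le d\le2g-2$, and $\fn$ is unchanged by twisting with a line bundle on $E$. So
injectivity holds for general $f$.

By Lemma~\ref{lem:strata}, this means that $\pi$ is transverse to $\cB^{\tau,c}$. If
$c=0$, then $\fa(f_*L)$ consists of nilpotent elements. By \S\ref{par:mu}(i) it
embeds in the $(g-1)$-dimensional space of differentials of trace zero.
\end{proof}

\subsection{The family}\label{par:family}
Let $G\subset\C^\times$ be the group of $k$-th roots of unity. We construct our covers
as quotients by $G$. This keeps the covering map flat at the nodes.

Choose an elliptic curve $B$ with points $p,q$ such that $p-q$ has order exactly $k$,
and a function $h$ with divisor $k(p)-k(q)$. Then $h$ is not a proper power, and the
equation $w^k=h$ defines a connected \'etale $G$-cover $A\to B$. The function
$w:A\to\PP^1$ has degree $k$ and is equivariant for the action of $G$ on $\PP^1$ by
multiplication. Its fibers over $0$ and $\infty$ are free $G$-orbits.

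Put $N=g-1$. For $i\in\Z/N\Z$ take a copy $w_i:A_i\to P_i$ of this map, and let $z_i$
be the coordinate on $P_i$. Form a cycle $X_0$ by gluing $\infty\in P_i$ to
$0\in P_{i+1}$. Form $Y_0$ by gluing $w_i^{-1}(\infty)$ to $w_{i+1}^{-1}(0)$ along an
equivariant bijection. Now smooth all the nodes by plumbing, with the equations
\[
z_i^{-1}z_{i+1}=t^{\ell_i},\qquad w_i^{-1}w_{i+1}=t^{\ell_i},\qquad
\text{where }\ \ell_i=(Nk+1)^i\quad(1\le i\le N).
\]
We obtain projective families of curves over a small disc, and a $G$-equivariant finite
flat morphism $F:\cY\to\cX$ of degree $k$ which is \'etale over the nodes. The forms
$dz_i/z_i$ glue to an invariant trivialization of the relative dualizing sheaf of
$\cX$. The group $G$ acts freely on $\cY$. It acts freely on the smooth fibers of
$\cX$, and fixes the nodes of $X_0$.

For $t\ne0$, the curve $X_t$ has genus one and $Y_t$ has genus $kN+1$. Hence
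\[
f_t:C_t=Y_t/G\longrightarrow E_t=X_t/G
\]
is a cover of degree $k$ and genus $g$, whose base change to $X_t$ is $F_t$.

This cover is primitive. Indeed, $C_t$ contains a copy of $B$ minus two discs, which
is mapped to $E_t$ by $h$. Since $h$ is not a proper power, it induces a surjection
$H_1(B\setminus\{p,q\})\to H_1(\C^\times)$. So the image of $H_1(C_t)$ contains the
vanishing cycle of $E_t$. It also contains a class going once around the cycle of
components, and these two classes generate $H_1(E_t)$.

From now on we regard the families over $R=\C[[t]]$, with fraction field $K$, and we
write $f_K:C_K\to E_K$ for the resulting cover.

\subsection{The special fiber}\label{par:special}
We shall also use the models obtained by a finite base change followed by the minimal
resolutions of $\cX$ and $\cY$, and we keep the same notation for them. A base change
multiplies all the $\ell_i$ by one integer. The resolution then inserts a chain of
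$\ell_i-1$ new rational components between $P_i$ and $P_{i+1}$. Over each new
component, $Y_0$ consists of $k$ disjoint copies of it, permuted freely by $G$. All the
properties of $F$ listed above are preserved.

Let $L_0$ be a $G$-equivariant line bundle on $Y_0$, and put $V_0=F_*L_0$. On each
component $P$ of $X_0$ there is an integer $e$ such that
\begin{equation}\label{eq:split}
V_0|_P\cong\cO(e)^k\qquad\text{or}\qquad
V_0|_P\cong\cO(e+1)\oplus\cO(e)^{k-2}\oplus\cO(e-1).
\end{equation}
On a new component the first case holds, by equivariance. On $A_i$, the bundle $L_0$
descends to $B$, so its degree can be written as $k(e+1)$. Consider the line bundle
$L_0\otimes w_i^*\cO(-e-1)$ of degree zero on $A_i$. If it is non-trivial, it has no
cohomology and its direct image is $\cO(-1)^k$. If it is trivial, its direct image has
$h^0=h^1=1$ and is therefore $\cO\oplus\cO(-1)^{k-2}\oplus\cO(-2)$. We call $P$
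\emph{unbalanced} in the second case of \eqref{eq:split}.

\begin{lem}\label{lem:nilpotent}
Let $\psi\ne0$ be a nilpotent $G$-invariant endomorphism of $V_0$.
\begin{enumerate}
\item The endomorphism $\psi$ vanishes at every node of $X_0$, and every component on
which it is non-zero is unbalanced.
\item We have $\mu(\psi)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber of $F$ over a node is a free orbit, so the fiber of $V_0$ there is the
regular representation of $G$. An invariant endomorphism of this representation is
diagonalizable. Being nilpotent, $\psi$ thus vanishes at the node.

It follows that on each component $P$, the product $\psi\,dz/z$ is a regular section of
$\cEnd(V_0|_P)\otimes\omega_P$. By \eqref{eq:split}, this bundle has no non-zero
sections unless $P$ is unbalanced, in which case it has exactly one up to scalars. This
proves (1).

Suppose that $\psi$ is non-zero on $P_i$. Twisting by a line bundle on $P_i$ does not
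affect $\mu$, so we may assume that $L_0|_{A_i}$ is trivial. Then $\psi\,dz/z$ must be
$1\otimes\alpha$ for a non-zero regular differential $\alpha$ on $A_i$. By
\S\ref{par:mu}(ii), the restriction of $\mu(\psi)$ to $A_i$ is $\alpha$.
\end{proof}

The choice of the $\ell_i$ is used to deal with endomorphisms whose limit is not
nilpotent.

\begin{prop}\label{prop:fK}
The conclusion of Theorem~\ref{thm:injective} holds for the cover $f_K$ over an
algebraic closure of $K$.
\end{prop}

\begin{proof}
Suppose that $\phi\in\End((f_K)_*L)$ is quasi-trivial and non-zero, and that
$\mu(\phi)=0$. After a finite base change, $L$, $\phi$ and the eigenvalues of $\phi$
are defined over $K$. Pass to the regular models of \S\ref{par:special}. As $\cY/G$ is
regular, $L$ extends to it, and pulls back to an equivariant line bundle $\cL$ on
$\cY$. Put $\cV=F_*\cL$. After multiplication by a power of $t$, the pullback of $\phi$
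extends to an invariant endomorphism of $\cV$ whose restriction $\phi_0$ to $X_0$ is
non-zero. We have $\mu(\phi_0)=0$.

By Lemma~\ref{lem:nilpotent}, $\phi_0$ is not nilpotent. By \S\ref{par:mu}(i), its trace
is zero. Hence it has two distinct non-zero eigenvalues. Let $\cM_1$ and $\cM_2$ be the
corresponding direct summands of $\cV$, as in \S\ref{par:qt}, and let $m_1,m_2$ be their
ranks. Their generic fibers are the pullbacks of non-zero quasi-trivial bundles $M_1$ and
$M_2$ on $E_K$. In particular, the line bundle
\[
\cN=(\det\cM_2)^{m_1}\otimes(\det\cM_1)^{-m_2}
\]
is trivial on the generic fiber. We compute its degrees on the components of $X_0$ in two
ways.

First, $H^0(M_2)\ne0$, and $h^0(M_1^\vee)=h^0(M_1)\neq0$ because $M_1$ has degree zero. So
there is a non-zero map $M_1\to\cO\to M_2$. After scaling, it specializes to a non-zero
invariant map $\cM_1|_{X_0}\to\cM_2|_{X_0}$, which we view as an endomorphism of $V_0$ of
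square zero. By Lemma~\ref{lem:nilpotent}, it is non-zero on some unbalanced component
$P_j$ and vanishes at both $0$ and $\infty$ there. In the notation of \eqref{eq:split},
this forces $\cO(e-1)$ to be a summand of $\cM_1|_{P_j}$ and $\cO(e+1)$ to be a summand of
$\cM_2|_{P_j}$. All their other summands are $\cO(e)$. Therefore
\begin{equation}\label{eq:degN}
\deg\cN|_{P_j}=m_1+m_2\neq0 .
\end{equation}

Second, since $\cX$ is regular, we have $\cN\cong\cO(\sum_Pa_PP)$ for some integers $a_P$.
The degree of $\cN$ on $P$ is the second difference, at $P$, of the function $a$ along the
cycle. By \eqref{eq:split}, this degree is zero on the new components and at most $k$ in
absolute value on the $P_i$. So the first difference of $a$ is a constant integer $s_i$
between $P_i$ and $P_{i+1}$, and
\[
s_i-s_{i-1}=\deg\cN|_{P_i},\qquad\sum_{i=1}^Ns_i\ell_i=0 .
\]
Any two of the $s_i$ differ by at most $Nk$, and they are neither all positive nor all
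negative. Hence $|s_i|\le Nk$ for all $i$. On the other hand, the relation
$\sum s_i(Nk+1)^i=0$ shows that the first non-zero $s_i$, if there is one, is divisible by
$Nk+1$. Thus all the $s_i$ vanish, contradicting \eqref{eq:degN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Suppose that the theorem fails for the geometric generic cover. Since $\cH_{g,k}$ is
irreducible and $f_K$ is primitive, we can specialize this cover to $f_K$ over a complete
discrete valuation ring, after extending the fields involved. The line bundle $L$ extends,
because the family of curves is smooth. A suitable multiple of $\phi$ extends with non-zero
specialization. This specialization lies in the kernel of $\mu$ and is quasi-trivial by
Lemma~\ref{lem:qt}(1), contrary to Proposition~\ref{prop:fK}.
\end{proof}

\section{Existence of line bundles of given type}\label{sec:existence}

Fix a type $(\tau,c)$ of rank $k$ and degree $\chi$. Write $n=n(\tau,c)$, and let
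$Z\subset\cB$ be the closure of $\cB^{\tau,c}$. We now prove that the necessary conditions of
Corollary~\ref{cor:smooth} are sufficient.

\begin{thm}\label{thm:existence}
Suppose that $n\le g-1$, or that $n=g$ and $c>0$. Then $W^{\tau,c}(f)$ is non-empty for a
general cover $f$.
\end{thm}

The proof rests on two propositions. The first reduces the problem to finding a point of
$\pi^{-1}(Z)$, and the second finds one when the genus is large.

\begin{prop}\label{prop:closure}
For a very general cover $f$, the set $\pi^{-1}(Z)$ is the closure of $W^{\tau,c}(f)$.
\end{prop}

\begin{proof}
Let $T$ be an irreducible component of $\pi^{-1}(Z)$. Since $\cB$ is smooth, $T$ has
codimension at most $n$. Let $L$ be a general point of $T$, and suppose that $V=f_*L$ has type
$(\tau',c')\neq(\tau,c)$. If $\tau'=\tau$, then $c'>c$ by semicontinuity, and $T$ has
codimension greater than $n$ by Corollary~\ref{cor:smooth}. So $\tau'\neq\tau$.

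Lift $\pi$, \'etale locally, to a smooth chart of $\cB$, and choose a Whitney stratification of
$Z$ in this chart. As $L$ is general, $T$ is smooth at $L$ and a neighborhood of $L$ in $T$ maps
into a single Whitney stratum. Choose an arc centered at $\pi(L)$ whose generic point lies in
$\cB^{\tau,c}$ and in an open Whitney stratum. It gives a bundle $\cV$ over $\C[[t]]$ with
special fiber $V$. Let $\fa_0\subset\End(V)$ be the reduction modulo $t$ of
$\fa(\cV_K)\cap\End(\cV)$.

The space $\fa_0$ has dimension $n$. By Lemma~\ref{lem:strata}, it is the limit of the conormal
spaces to $Z$ along the arc. Whitney's condition (a) therefore implies that $\mu(\fa_0)$
annihilates the tangent space to $T$ at $L$. The same is true of $\mu(\fa(V))$, because $T$ lies
in $W^{\tau',c'}(f)$ near $L$.

By Lemma~\ref{lem:qt}, every element of $\fa_0+\fa(V)$ is quasi-trivial, so $\mu$ is injective
on this space by Theorem~\ref{thm:injective}. By Lemma~\ref{lem:jump}, $\fn(V)$ is not contained
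in $\fa_0$. Hence $T$ has codimension at least $\dim(\fa_0+\fa(V))>n$, a contradiction.
\end{proof}

\begin{prop}\label{prop:large}
There are arbitrarily large $g$ for which $\pi^{-1}(Z)$ is non-empty for a general cover of
genus $g$.
\end{prop}

We first produce direct images which are sums of line bundles.

\begin{lem}\label{lem:lines}
Let $d_1>\dots>d_k$ be integers with sum $\chi$. There are arbitrarily large $g$ for which a
general cover of genus $g$ carries a line bundle whose direct image is a sum of line bundles of
degrees $d_1,\dots,d_k$.
\end{lem}

\begin{proof}
For $\alpha\in\Z/k\Z$, let $\sigma_\alpha$ be the permutation of $\Z$ exchanging $x$ and $x+1$ for
all $x\equiv\alpha$. These permutations generate the affine symmetric group, which consists of the
bijections $\sigma$ with $\sigma(x+k)=\sigma(x)+k$ and $\sum_{j=1}^k(\sigma(j)-j)=0$. So there are
$\alpha_1,\dots,\alpha_N$, with $N$ as large as we like, such that
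\begin{equation}\label{eq:word}
\sigma_{\alpha_N}\cdots\sigma_{\alpha_1}(j)+\chi=j+kd_j\qquad(1\le j\le k).
\end{equation}
Consider the family of \S\ref{par:family} with $g=N+1$.

Identify the character group of $G$ with $\Z/k\Z$ so that, for an equivariant line bundle on
$\PP^1$, the character at $\infty$ is the character at $0$ plus the degree. The bundle
$w_*w^*\cO(1)\cong\cO(1)\oplus\cO^{k-2}\oplus\cO(-1)$ splits equivariantly into line bundles, and
its fibers at $0$ and $\infty$ are regular representations. So if $\cO(1)$ has character $\alpha$
at $0$, then $\cO(-1)$ has character $\alpha+1$ there. In other words, the summand with character
$x$ at $0$ has degree $\sigma_\alpha(x)-x$. Twisting by a character, we can give $\alpha$ any value.

On $A_i$ take $w_i^*\cO(1)$, linearized so that $\alpha=\alpha_i$. On $A_N$ tensor in addition with
$w_N^*\cO(\chi)$, where $\cO(\chi)$ has trivial character at $0$. Since the nodes of $Y_0$ form free
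orbits, these bundles glue to an equivariant line bundle $L_0$ on $Y_0$. At each node of $X_0$, the
gluing of $V_0=F_*L_0$ matches the lines with the same character. Start with the summand of character
$j$ at $0\in P_1$ and follow it around the cycle. By \eqref{eq:word}, it closes up to an equivariant
line bundle of total degree $kd_j$. Thus $V_0$ is the direct sum of these $k$ line bundles, and it has
an equivariant flag whose successive quotients have degrees $kd_1,\dots,kd_k$.

We lift $L_0$ together with this flag to $R$, order by order. Let $\mathcal Q$ be the quotient of
$\cEnd(V_0)$ by the subsheaf preserving the flag. At each step the equivariant line bundle lifts, and
its lifts form a torsor under $H^1(\cO_{Y_0})^G$. The obstruction to lifting the flag lies in
$H^1(\mathcal Q)^G$, and a change of the line bundle alters it through the natural map
$H^1(\cO_{Y_0})^G\to H^1(\mathcal Q)^G$. The transpose of this map is the restriction of $\mu$ to the
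invariant endomorphisms which send each step of the flag into the previous one. These are nilpotent, so
the transpose is injective by Lemma~\ref{lem:nilpotent}. Hence the obstruction can always be removed.

By Grothendieck's existence theorem and descent, we obtain a line bundle on $C_K$ whose direct image has
a flag with quotients of degrees $d_1>\dots>d_k$. This is its Harder--Narasimhan filtration. By
Proposition~\ref{prop:fK}, $\pi$ is transverse to the Harder--Narasimhan stratum at this point. The
corresponding locus in the relative Picard variety is therefore smooth over $\cH_{g,k}$ at this point,
and so it dominates $\cH_{g,k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\nu$ be the smallest slope occurring in $\tau$. Choose integers $d_k<\dots<d_2<\nu-1$ and put
$d_1=\chi-d_2-\dots-d_k$. Then $d_1>\nu>d_2$, since $\chi\ge k\nu$. Lemma~\ref{lem:lines} provides $L$
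with $f_*L=\bigoplus M_j$ and $\deg M_j=d_j$. Let $U$ be a bundle of type $(\tau,c)$ on $E$. Tensoring $L$
with an element of $f^*\Pic^0(E)$, we may assume that $\det f_*L\cong\det U$.

If $U'$ is a quotient bundle of $U$ and $j\ge2$, then all the Harder--Narasimhan slopes of
$U'\otimes M_j^{-1}$ exceed $1$, so this bundle is globally generated. If its rank is at least two, it has
a nowhere vanishing section. We can therefore embed $M_k$ as a subbundle of $U$, then $M_{k-1}$ as a
subbundle of the quotient, and so on. The last quotient is $M_1$, by the condition on determinants. So
$f_*L$ is the graded bundle of a filtration of $U$. It is thus a specialization of $U$, and lies in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By transversality, it is enough to find a point of $W^{\tau,c}(f)$ for one very general cover of genus
$g$. Fix a very general $E$; it is the target of very general covers of every genus. By
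Proposition~\ref{prop:closure}, it suffices to show that $\pi^*[Z]\neq0$ in $H^{2n}(\Pic^d(C),\Q)$, where
$d=\chi+g-1$. We may assume $n\ge1$.

The ring $H^*(\cB,\Q)$ is generated by the K\"unneth components of the Chern character of the universal
bundle \cite[\S2]{AB}. Let $\cL$ be a Poincar\'e bundle on $C\times\Pic^d(C)$, normalized at a point of $C$.
Its Chern character is $1+dx+\gamma-x\theta$, where $x$ is the class of a point of $C$, the class $\gamma$
lies in $H^1\otimes H^1$, and $\theta$ is the theta class \cite[Ch.~VIII, \S2]{ACGH}. By
Grothendieck--Riemann--Roch,
\[
\operatorname{ch}\bigl((f\times1)_*\cL\bigr)=k+\chi y+f_*\gamma-y\theta ,
\]
where $y$ is the class of a point of $E$. The K\"unneth components of $f_*\gamma$ are the pullbacks of a
fixed basis of $H^1(\Pic^\chi(E))$ under $L\mapsto\det f_*L$. Let $\eta$ be the pullback of the class of a
point under this map, which is a translate of the norm map. Put $\theta'=\theta-\eta/k$. Since $\eta^2=0$,
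we get
\begin{equation}\label{eq:class}
\pi^*[Z]=u\,\theta'^{\,n}+v\,\theta'^{\,n-1}\eta ,
\end{equation}
with rational numbers $u,v$ \emph{which depend neither on $f$ nor on $g$}.

The Jacobian of $C$ is isogenous to the product of $f^*\Pic^0(E)$ and the Prym variety, and these are
orthogonal for $\theta$. The classes $\theta$ and $\eta$ have degrees $k$ and $k^2$ on the first factor, and
$\eta$ is trivial on the second. Hence $\theta'$ is the pullback of an ample class on the
$(g-1)$-dimensional quotient $J=\Pic^d(C)/f^*\Pic^0(E)$. In particular, $\theta'^{\,g}=0$ and
$\theta'^{\,g-1}\eta>0$.

To find out whether $u$ and $v$ vanish, take a very general cover of some genus $g>n$ given by
Proposition~\ref{prop:large}. By Proposition~\ref{prop:closure} and Corollary~\ref{cor:smooth}, $\pi^*[Z]$ is
then the class of the closure of $W^{\tau,c}(f)$, which is non-empty of pure codimension $n$. If $c=0$, this
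closure is invariant under $f^*\Pic^0(E)$. Its intersection number with $\theta'^{\,g-n}$ is then zero, so
$v=0$ and $u\neq0$. If $c>0$, each orbit meets $W^{\tau,c}(f)$ in a finite set, because a semistable bundle of
degree zero has only finitely many twists of degree zero with a section. The image of $W^{\tau,c}(f)$ in $J$
then has dimension $g-n$, so the same intersection number is positive and $v>0$.

Now return to the given genus. If $c=0$ and $n\le g-1$, the class \eqref{eq:class} is
$u\,\theta'^{\,n}\neq0$. If $c>0$ and $n\le g$, its product with $\theta'^{\,g-n}$ is
$v\,\theta'^{\,g-1}\eta\ne0$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $f:C\to E$ is a general cover.

\subsection{The dimension of $W^r_d(C)$}
Put $a=r+1$ and $b=g-d+r$, so that $\rho=g-ab$, and assume $a,b\ge1$. We use three classical facts, valid on
any curve \cite[Ch.~IV, \S3 and Ch.~V, \S1]{ACGH}. The locus $W^r_d(C)$ is non-empty if $\rho\ge0$; each of its
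components has dimension at least $\rho$; and a general point $L$ of each component has $h^0(L)=a$ and
$h^1(L)=b$.

For such an $L$, let $V=f_*L$ have type $(\tau,c)$. By Corollary~\ref{cor:smooth}, the component has
codimension $n(\tau,c)$. Let $i$ and $j$ be the ranks of $V^+$ and $V^-$, whose degrees are $a-c$ and $c-b$.
Discarding the contributions to $n(\tau,c)$ from pairs of summands inside $V^+$ or inside $V^-$, we find
\begin{equation}\label{eq:codim}
n(\tau,c)\ \ge\ (a-c)(k-i)+(b-c)(k-j)+c^2 ,
\end{equation}
with equality when $V^+$ and $V^-$ are semistable. Since $i+j+c\le k$, this gives
\begin{equation}\label{eq:classical}
n(\tau,c)\ge ab\qquad\text{if }c=\min(a,b).
\end{equation}

\begin{thm}\label{thm:dimension}
Let $r\ge0$ and $d\le g-1$. Then $W^r_d(C)$ is non-empty if and only if $\rho\ge0$ or $d\ge k(r+1)$, and in that
case its dimension is $\max\{\rho,\ d-k(r+1)+1\}$.
\end{thm}

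\begin{proof}
Suppose that $d\ge ka$. Then $W^r_d(C)$ contains $f^*\Pic^a(E)+W^0_{d-ka}(C)$. This set has dimension $d-ka+1$,
because $W^0_{d-ka}(C)$ is not invariant under an elliptic curve; otherwise the theta divisor would be. Together
with the classical facts, this proves non-emptiness and the lower bound.

For the upper bound, consider a component with general type $(\tau,c)$. We have $a\le b$. If $c=a$, the component
has dimension at most $\rho$ by \eqref{eq:classical}. If $c<a$, then $i\ge1$ and $k-j\ge i+c$, so \eqref{eq:codim}
yields
\begin{align*}
n(\tau,c)&\ge(a-c)(k-1)+(b-c)(1+c)+c^2\\
&=g-(d-ka+1)+c(b-k).
\end{align*}
If $b<k$, the last expression is smallest for $c=a-1$, where it equals $ab+k-a>ab$. This cannot happen for a
component. So $b\ge k$, and the dimension is at most $d-ka+1$.

Finally, suppose that $\rho<0$ and $d<ka$, and that a component exists. Then $c<a$ and $b\ge k$. The displayed
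inequality forces $n(\tau,c)=g$, $d=ka-1$ and $c(b-k)=0$. By Corollary~\ref{cor:smooth} we have $c>0$, so $b=k$.
But then $g=a(k-1)+k\ge ab$, contradicting $\rho<0$.
\end{proof}

\subsection{Components of excess dimension}
Let $i,j\ge1$ and $0\le c<\min(a,b)$ be integers with $i+j+c=k$. Denote by $W(i,j,c)\subset W^r_d(C)$ the stratum
on which $V^0\cong\cO_E^{\,c}$ and the bundles $V^+,V^-$ are semistable, of ranks $i,j$ and degrees $a-c,\,c-b$. By
\eqref{eq:codim}, its expected dimension is
\[
\delta(i,j,c)=\rho+(a-c)(b-c)\Bigl(1-\frac{i}{a-c}-\frac{j}{b-c}\Bigr).
\]
It is non-empty, and then smooth of this dimension, exactly when $\delta>0$, or $\delta=0$ and $c>0$.

\begin{thm}\label{thm:components}
The irreducible components of $W^r_d(C)$ of dimension greater than $\rho$ are exactly the closures of the connected
components of the strata $W(i,j,c)$ with $i/(a-c)+j/(b-c)<1$.
\end{thm}

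\begin{proof}
The assertion is constructible, so we may take $f$ very general.

Let $L$ be a general point of a component of dimension greater than $\rho$, and put $V=f_*L$. By
\eqref{eq:classical}, both $V^+$ and $V^-$ are non-zero. Write
\[
0\longrightarrow V^+\oplus\cO_E^{\,c}\longrightarrow V\longrightarrow Q\longrightarrow0,
\qquad Q=(V^0/\cO_E^{\,c})\oplus V^- .
\]
The bundles $V^+$ and $Q$ deform to semistable bundles, and the extension deforms with them, since there is no
$H^2$ on a curve. The deformed extension splits for reasons of slope. So $V$ lies in the closure of the type defining
$W(i,j,c)$, where $i=\rk V^+$ and $j=\rk Q$. By Proposition~\ref{prop:closure}, $L$ lies in the closure of $W(i,j,c)$.
This stratum is contained in $W^r_d(C)$ and $L$ is general in a component, so $L\in W(i,j,c)$. The required
inequality is the statement that $\delta(i,j,c)>\rho$.

Conversely, suppose that $i/(a-c)+j/(b-c)<1$, and let $T$ be a connected component of $W(i,j,c)$. Choose an
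irreducible component of $W^r_d(C)$ containing $T$, and let $(\tau',c')$ be its general type. Let $\Pi$ and $\Pi'$ be the
Harder--Narasimhan polygons of the bundles on $T$ and of $\tau'$, viewed as concave functions on $[0,k]$. Then
$\Pi'\le\Pi$ by \cite{Sh}. The maximum of $\Pi$ is $a-c$. The maximum of $\Pi'$ is $a-c'$, and it is attained on an
interval of length at least $c'$. Hence $c'\ge c$, and comparison with the interval on which $\Pi\ge a-c'$ gives
\[
c'\ \le\ c+(c'-c)\Bigl(\frac{i}{a-c}+\frac{j}{b-c}\Bigr).
\]
It follows that $c'=c$, and that $\Pi'$ passes through all the vertices of $\Pi$. By concavity $\Pi'=\Pi$. The two types
therefore agree, and $T$ is dense in the chosen component because $W(i,j,c)$ is smooth.
\end{proof}

\begin{eg}
Let $k=3$ and $g=13$, and consider $W^3_{12}(C)$, for which $a=b=4$ and $\rho=-3$. The stratum $W(1,2,0)$ is the curve
$f^*\Pic^4(E)$, and $W(2,1,0)$ is its image under Serre duality. The only other stratum allowed by
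Theorem~\ref{thm:components} is $W(1,1,1)$, for which $\delta=0$. So $W^3_{12}(C)$ consists of two elliptic curves and a
non-empty finite set of isolated points.
\end{eg}

\subsection{The Petri map}
Duality for $f$ identifies $f_*(\omega_C\otimes L^{-1})$ with $V^\vee$. The source of the Petri map of $L$ is thereby
identified with $H^0(V)\otimes H^0(V^\vee)$.

\begin{thm}\label{thm:petri}
For every line bundle $L$ on $C$, the kernel of the Petri map of $L$ is the kernel of
$H^0(V)\otimes H^0(V^\vee)\to\End(V)$, where $V=f_*L$.
\end{thm}

\begin{proof}
By \S\ref{par:mu}(ii), the Petri map is the composition of this map with $\mu$. The image of this map is
$\fb(V)\subset\fa(V)$, on which $\mu$ is injective by Corollary~\ref{cor:smooth}.
\end{proof}

\end{document}
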